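\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{color}
\usepackage[colorlinks,citecolor=magenta,urlcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand\Defn[1]{\textbf{\color{blue}#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\title[Derived subdivisions and an ambient polytope]{Polytopality of derived
subdivisions via an ambient polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{PL sphere; polytopality; derived subdivision}
\subjclass[2020]{57Q05, 52B70, 52B11}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Adiprasito and Izmestiev
that every PL sphere has a polytopal iterated derived subdivision. We place the
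sphere in the boundary of a cross-polytope and subdivide the cross-polytope. One
formula then gives the vertices of the required polytope.
\end{abstract}

\maketitle

\subsection{From a PL sphere to a polytope}
All simplicial complexes in this note are finite and geometric. A complex
$\Gamma$ \Defn{subdivides} $\Delta$ if the two cover the same set and each face
of $\Gamma$ lies in a face of $\Delta$. A $d$-dimensional complex is a
\Defn{PL sphere} if one of its subdivisions is isomorphic to a subdivision of
the boundary of a $(d+1)$-simplex. It is \Defn{polytopal} if it is itself
isomorphic to the boundary complex of a convex polytope. Its \Defn{facets} and
\Defn{ridges} are its faces of dimension $d$ and $d-1$.

Pick a point $v_\tau$ in the relative interior of each nonempty face $\tau$ of
$\Delta$. The simplices $\conv\{v_{\tau_0},\dots,v_{\tau_j}\}$, for all chains
$\tau_0\subset\dots\subset\tau_j$, form a \Defn{derived subdivision} $\sd\Delta$.
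The same complex results from stellar subdivisions at the points $v_\tau$, faces
of larger dimension first. We write $\sd^k\Delta$ for a $k$-fold derived
subdivision. Its isomorphism type does not depend on the points picked.

\begin{thm}[Adiprasito--Izmestiev \cite{AI}]
\label{thm:main}
If $\Delta$ is a PL sphere, then $\sd^k\Delta$ is polytopal for some $k\ge0$.
\end{thm}

This settled a problem of Billera; the authors of \cite{AI} trace the statement
to Morelli \cite{Morelli}. Their proof refines three times. It subdivides
$\Delta$ until it can be realized as a fan, subdivides the boundary of a simplex
until it refines this fan, and subdivides $\Delta$ again until it refines the
result. It then constructs by induction a function $h$ that is convex on each
cone of the first fan, adds a small multiple of $h$ to a convex function, and
applies a local convexity criterion. For complete rational fans, Bakhtary
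\cite[Thm.~2.2, Cor.~2.4]{Bakhtary} recently used a sum of the same kind. There
the convex function comes from the arrangement of hyperplanes spanned by the
walls, which is a classical device \cite[Lem.~6.9.2]{Danilov}. That argument
starts from a fan, so for a PL sphere the first refinement would still have to
precede it.

We keep the small perturbation of \cite{AI} and the arrangement of
\cite{Danilov,Bakhtary}. The new step is to subdivide a high-dimensional
polytope that has $\Delta$ in its boundary. Its supporting hyperplanes do the
work of $h$, and they are available whether or not $\Delta$ is a fan. One
refinement therefore suffices, and we need neither the construction of $h$ nor
the local criterion. The only result we quote is the beneath-beyond theorem.

Faces of polytopes will always be proper faces. Let $R$ and $R'$ be simplicial
polytopes in $\R^N$ with the origin in their interiors. We say that $R'$ is
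\Defn{derived from} $R$ if radial projection takes $\partial R'$ to a derived
subdivision of $\partial R$. A function \Defn{changes sign} on a set if it takes
both a positive and a negative value there. The next lemma combines two known
observations, for which see \cite[Ch.~1, Lem.~4]{Zeeman}, \cite{AB} and
\cite{ES}.

\begin{lem}
\label{lem:cut}
Let $R\subset\R^N$ be a simplicial polytope with the origin in its interior, and
let $\lambda\colon\R^N\to\R$ be linear on the cone over each face of $R$. Then
there is a polytope derived from $R$ on no face of which $\lambda$ changes sign.
\end{lem}

\begin{proof}
Pick the points $v_\tau$ so that $\lambda(v_\tau)=0$ whenever $\lambda$ changes
sign on $\tau$. If $\rho\subset\tau$, then $\lambda(v_\rho)\lambda(v_\tau)<0$ is
impossible, since it would force $\lambda(v_\tau)=0$. So $\lambda$ changes sign
on no face of this derived subdivision.

Now take the faces $\tau$ of positive dimension, larger ones first. At each step
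replace the current polytope by its convex hull with the point
$(1+\delta)v_\tau$, where $\delta>0$ is small. This point lies beyond the facets
that contain $\tau$ and beneath all others. By the beneath-beyond theorem
\cite[Thm.~5.2.1]{Gruenbaum}, the facets of the first kind are replaced by the
pyramids from the new point over the ridges between the two kinds. Up to radial
projection, this is the stellar subdivision at $v_\tau$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Take the vertices of $\Delta$ to be the unit vectors $e_1,\dots,e_N$ of $\R^N$.
Then $\Delta$ is a subcomplex of the boundary of the cross-polytope
$R_0=\conv\{\pm e_i\}$. Let $X\subset\R^N$ be the union of the cones over the
faces of $\Delta$.

Let $d=\dim\Delta$, and fix a simplex in $\R^{d+1}$ with the origin in its
interior. By hypothesis, a subdivision $\Sigma$ of its boundary is isomorphic to
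a subdivision $\Gamma$ of $\Delta$. Extending the isomorphism linearly to the
cone over each face gives a bijection
\[
\theta\colon\R^{d+1}\longrightarrow X .
\]
Each ridge of $\Sigma$ spans a linear hyperplane. Let $\ell_1,\dots,\ell_n$ be
linear forms defining these hyperplanes, and put
\[
g:=|\ell_1|+\dots+|\ell_n| .
\]
The hyperplanes cut $\R^{d+1}$ into closed convex cones, the \Defn{chambers}.
Each chamber $D$ lies in the cone over a facet of $\Sigma$, so $\theta$ agrees
on $D$ with an injective linear map $\theta_D\colon\R^{d+1}\to\R^N$.

\smallskip
\noindent\textbf{Claim 1:} There are polytopes $R_0,R_1,\dots,R_k$, each derived
from the one before, such that every face of $R_k$ contained in $X$ lies in
$\theta(D)$ for some chamber $D$.

Each $\theta(D)$ is a polyhedral cone in $\R^N$, so it is defined by finitely
many inequalities $\lambda\ge0$ with $\lambda$ linear. Apply Lemma~\ref{lem:cut}
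once for each of these forms, over all chambers. None of them changes sign on a
face $F$ of the last polytope. If $F\subset X$, then some $\theta(D)$ contains a
relative interior point of $F$. A form that is nonnegative at this point and
does not change sign on $F$ is nonnegative on all of $F$. Hence
$F\subset\theta(D)$.

\smallskip
The faces of $R_k$ contained in $X$ form a complex $K$, which projects radially
to a $k$-fold derived subdivision of $\Delta$. For each vertex $v$ of $K$, put
\[
x_v:=\theta^{-1}(v),\qquad p_v:=\frac{x_v}{g(x_v)+\eps}\,.
\]

\noindent\textbf{Claim 2:} For small $\eps>0$, the map $v\mapsto p_v$ is an
isomorphism from $K$ to the boundary complex of $P:=\conv\{p_v\}$.

Fix a facet $F$ of $K$ and a chamber $D$ with $F\subset\theta(D)$. Since $F$ is
a face of $R_k$, some linear form $a$ on $\R^N$ equals $1$ on $F$ and is less
than $1$ at all other vertices of $R_k$. Let $b=\sum\pm\ell_i$ be the linear
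form that agrees with $g$ on $D$; outside $D$ we have $b<g$. The linear form
$c:=b+\eps\,a\circ\theta_D$ satisfies
\begin{equation}
\label{eq:slack}
g(x_v)+\eps-c(x_v)\ =\ \bigl[\,g(x_v)-b(x_v)\,\bigr]
\ +\ \eps\,\bigl[\,1-a(\theta_D(x_v))\,\bigr].
\end{equation}
If $x_v\in D$, then the first bracket vanishes and the second is $1-a(v)$, which
is zero for $v\in F$ and positive otherwise. If $x_v\notin D$, then $v\notin F$
and the first bracket is positive, so the sum is positive for small $\eps$.
There are finitely many pairs $(F,v)$, so one $\eps$ serves for all of them.

Thus $c(p_v)\le1$, with equality exactly when $v\in F$. In other words, the
$d$-simplex $P_F:=\conv\{p_v: v\in F\}$ is a face of $P$. The cones
$\cone P_F=\theta^{-1}(\cone F)$ cover $\R^{d+1}$. So the origin is interior to
$P$, the simplices $P_F$ cover $\partial P$, and they are all the facets of $P$.
Finally, the points $p_v$ are distinct, because the vertices of $R_k$ lie on
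distinct rays. This proves Claim~2 and the theorem.
\end{proof}

\subsection{Counting the subdivisions}
For $d\ge5$, the number $k$ has no bound that is computable from $\Delta$ alone
\cite[Thm.~4]{AI}. It is, however, at most linear in the size of the subdivision
$\Gamma$. To see this, we choose the functions in Claim~1 more economically.

\begin{thm}
\label{thm:count}
Suppose that $\Delta$ has a subdivision $\Gamma$ with $n$ ridges that is
isomorphic to a subdivision of the boundary of a simplex. Then $\sd^{2n}\Delta$
is polytopal.
\end{thm}

\begin{proof}
We keep the notation above and prove Claim~1 with $k=2n$. For each ridge $\rho$
of $\Gamma$, choose a linear form on $\R^N$ that vanishes on $\rho$ but does not
vanish identically on any facet of $\Delta$ containing $\rho$. Apply
Lemma~\ref{lem:cut} to these $n$ forms to obtain $R_n$.

Let $F\subset X$ be a $d$-face of $R_n$. It lies in the cone over a facet $\tau$
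of $\Delta$ and has the same linear span as $\tau$. The form chosen for a ridge
$\rho\subset\tau$ is therefore not identically zero on $F$. As it does not
change sign on $F$, it has no zero in the relative interior of $F$. So this
relative interior misses the cones over all ridges of $\Gamma$. It follows that
$F$ lies in the cone over one facet of $\Gamma$, and $\theta^{-1}$ is linear on
$\cone F$.

Now extend each $\ell_i\circ\theta^{-1}$ from $X$ to $\R^N$: give it the value
$0$ at the vertices of $R_n$ outside $X$, and make it linear on the cone over
each face. Apply Lemma~\ref{lem:cut} to these $n$ functions. For every $d$-face
$F\subset X$ of $R_{2n}$, no $\ell_i$ changes sign on the full-dimensional
convex cone $\theta^{-1}(\cone F)$. Hence this cone lies in a chamber.
\end{proof}

For example, suppose that $\Delta$ has $f$ ridges and that $\sd^m\Delta$ is
isomorphic to a subdivision of the boundary of a simplex. Then
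$k=2f\cdot((d+1)!)^m$ suffices. The estimate for $d=3$ in the proof of
\cite[Thm.~4]{AI} is doubly exponential in $m$.

\subsection{Regular triangulations}
A triangulation of a convex $d$-polytope $Q\subset\R^d$ is \Defn{regular} if its
facets are the domains of linearity of a convex piecewise linear function on
$Q$. Here the positions of the new vertices matter. By \cite[Thm.~5]{AI}, every
triangulation has a regular iterated derived subdivision. Identity
\eqref{eq:slack} gives this too, together with a bound.

\begin{thm}
\label{thm:regular}
Let $T$ be a triangulation of $Q$ whose interior ridges span $r$ distinct
hyperplanes. Then some $r$-fold derived subdivision of $T$ is regular.
\end{thm}

\begin{proof}
Place $Q$ in $\R^d\times\{1\}$, and let $\ell_1,\dots,\ell_r$ be linear forms on
$\R^{d+1}$ that define the $r$ hyperplanes. They cut $\cone Q$ into chambers,
each inside the cone over a facet of $T$. Put $g=\sum|\ell_i|$. Embed $T$ in
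$\partial R_0$ as before, and extend the embedding to a bijection
$\theta\colon\cone Q\to X$ that is linear on the cone over each face.

In this case $\theta^{-1}$ is the restriction of a linear map
$\pi\colon\R^N\to\R^{d+1}$. Apply Lemma~\ref{lem:cut} to the $r$ forms
$\ell_i\circ\pi$, and let $K$ consist of the faces of $R_r$ contained in $X$.
The cones $\theta^{-1}(\cone F)$, for the facets $F$ of $K$, each lie in a
chamber, and they cut out an $r$-fold derived subdivision of $T$.

Let $\varphi$ be linear on each of these cones, with
$\varphi(x_v)=g(x_v)+\eps$. By \eqref{eq:slack}, for small $\eps>0$ the form $c$
belonging to $F$ equals $\varphi$ on $\theta^{-1}(\cone F)$ and is smaller than
$\varphi$ on the rest of $\cone Q$. So $\varphi$ is the maximum of these forms,
and its restriction to $Q$ is the required convex function.
\end{proof}

\end{document}
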